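\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\bP}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\bE}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\1}[1]{\mathbf{1}\left[#1\right]}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Zero-one laws for connectivity in random key graphs\\ under arbitrary visibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a random key graph, two of $n$ sensors are adjacent when their random key rings intersect. We study the more general model in which a link requires $q$ common keys, a distance at most $\rho$ on the unit square or torus, and a channel that is on with probability $\gamma$. For every fixed $k$, the probability of $k$-connectivity is shown to be $e^{-\Lambda}+o(1)$, where $\Lambda$ is the mean number of nodes of degree less than $k$. The error is uniform over all parameter values. The only requirement is that a key ring hold more than $q$ keys, and it cannot be dropped. We also prove a hitting time version. These results contain the zero-one law of Ya\u{g}an and Makowski and its extension by Rybarczyk. On the torus they establish, for all scalings, the law conjectured by Ya\u{g}an for the disk model.
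\end{abstract}

\section{Introduction}

\subsection{Background}

Under the key predistribution scheme of Eschenauer and Gligor \cite{EG}, each of $n$ sensors receives $K$ keys drawn at random from a pool of $P$ keys. Two sensors can communicate securely if they hold a common key. When all sensors are within range of each other, a situation known as \emph{full visibility}, this defines the random key graph. Ya\u{g}an and Makowski \cite{YM} considered scalings
\begin{equation}\label{eq:YM}
\frac{K_n^2}{P_n}=\frac{\log n+\alpha_n}{n},\qquad K_n\ge 2 .
\end{equation}
They showed that the probability of connectivity tends to $0$ if $\alpha_n\to-\infty$, and tends to $1$ if $\alpha_n\to\infty$ and $P_n=\Omega(n)$.

A deployed network is subject to further constraints. Sensors have a finite range $\rho$ (the disk model), and a channel may be available only with probability $\gamma$ (the on/off model). The $q$-composite scheme \cite{CPS} also asks for $q$ common keys instead of one. Let $\beta$ be the probability that two key rings have enough keys in common. For $q=\gamma=1$, Ya\u{g}an \cite{Y} conjectured that the zero-one law persists in the disk model under the scaling
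\begin{equation}\label{eq:conj}
\pi\rho_n^2\,\beta_n=\frac{\log n+\alpha_n}{n}.
\end{equation}
In this form the conjecture disregards boundary effects, which can move the threshold \cite{ZYGdisk}. Its natural setting is therefore the torus.

\subsection{Related work}

\emph{Full visibility.} Following partial results of Blackburn and Gerke \cite{BG}, Rybarczyk \cite{R} proved the law for (\ref{eq:YM}) with no condition on $P_n$, and found the limit $\exp(-e^{-\alpha})$ when $\alpha_n\to\alpha$. Zhao, Ya\u{g}an and Gligor \cite{ZYGon,ZYGexact} treated $k$-connectivity with on/off channels when $q=1$, $P_n=\Omega(n)$ and $K_n=o(P_n)$. For $q\ge2$, $k$-connectivity was studied by Bloznelis and Rybarczyk \cite{BR} for short key rings, in \cite{ZYGs} for fixed $q$ and $P_n=\Omega(n)$, and by Zhao \cite{Zon} with on/off channels.

\emph{The disk model.} When $\pi\rho_n^2\beta_n\sim c\log n/n$, connectivity was obtained for $c>8$ in \cite{KR} and for $c>2\pi$ in \cite{KGM}. The closest earlier result is that of Zhao, Ya\u{g}an and Gligor \cite{ZYGdisk}. They give the zero-one law on the torus for $k=q=\gamma=1$, provided
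\[
K_n\ge\frac{\log n}{\log\log n},\qquad \frac{\log n}{n}\ll\frac{K_n^2}{P_n}=O\Big(\frac1{\log n}\Big),
\]
and a law on the square under further restrictions. Other results on ordinary connectivity appear in \cite{TL,Zdisk}. The zero-one law for $k$-connectivity of the $q$-composite scheme in the disk model is listed as open in \cite{Zon}.

\emph{Models without keys.} Penrose proved the hitting time theorem for $k$-connectivity of random geometric graphs \cite{P99}. He also showed that, with on/off channels, connectivity is governed by isolated nodes uniformly in $(\rho,\gamma)$ \cite{P16}. Recently Hu \cite{Hu} obtained $k$-connectivity laws on spheres that are uniform in the dimension.

\subsection{Contributions}

We determine the asymptotic probability of $k$-connectivity with the three constraints present at once, on both the square and the torus (Theorem \ref{thm:main}). No growth condition is placed on $K,P,q,\rho$ or $\gamma$. For instance, $K$ may equal $2$, the pool may stay bounded, and $q$ may grow with $n$ at any rate. We also show that $k$-connectivity arrives at the exact moment when the minimum degree reaches $k$ (Theorem \ref{thm:hit}). The conjecture (\ref{eq:conj}) on the torus and the question raised in \cite{Zon} are settled as special cases (Corollary \ref{cor}). The integer $k$ is fixed throughout, and we do not give rates of convergence.

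Several ingredients are borrowed. Connected sets are counted by spanning trees as in \cite{YM}. Small clusters are handled through a farthest pair and through extreme points, following Penrose \cite{P99,P16}. Describing a large set by a small, greedily chosen subset goes back to Kleitman and Winston \cite{KW}. The last step is a sprinkling argument in the manner of \cite{AKS}; Hu \cite{Hu} also excludes small components first and then merges the large ones with a reserve of nodes. Lemma \ref{lem:expand} adapts the averaging argument of Coulhon and Saloff-Coste \cite{CS}, and Lemma \ref{lem:rings}(ii) adapts Ruzsa's triangle inequality (see \cite{TV}).

\subsection{The structure of the paper}

Section \ref{sec:model} defines the model and Section \ref{sec:main} states the results. Section \ref{sec:road} gives a roadmap built on three propositions, and Section \ref{sec:red} reduces the theorems to them. Facts on key rings are collected in Section \ref{sec:rings}. The first two propositions are proved in Sections \ref{sec:twins} and \ref{sec:poisson}, and the third in Sections \ref{sec:union}--\ref{sec:large}.

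\subsection{Notation and conventions}

Limits are taken as $n\to\infty$, inequalities are claimed for large $n$, and ``whp'' means with probability tending to one. The letters $c$ and $C$ denote positive constants that do not depend on $n$ and may change from line to line. We write $|\cdot|$ for cardinality or area. We often use the bound
\begin{equation}\label{eq:bin}
\bP{\Bin(n',w)<k}\le C(1+n'w)^{k-1}e^{-n'w}.
\end{equation}

\section{Random key graphs under partial visibility}\label{sec:model}

Let $\cD$ be the unit square or the unit torus, and let $\mathcal P_K$ be the family of $K$-subsets of $\{1,\dots,P\}$, called \emph{rings}. The parameter $\theta=(K,P,q,\rho,\gamma)$ is \emph{admissible} if
\[
1\le q<K\le P,\qquad 0<\rho\le2,\qquad 0<\gamma\le1 .
\]
The value $\rho=2$ gives full visibility. Two rings are \emph{compatible} if they share at least $q$ keys, and $\beta$ is the probability that two independent uniform rings are compatible.

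The \emph{type} $X_i$ of node $i$ consists of a location and a ring. The types $X_1,\dots,X_n$ are i.i.d.\ with the uniform law $\mu$ on $\cD\times\mathcal P_K$. For $x=(\xi,A)$ and $y=(\eta,A')$ set
\[
W(x,y)=\gamma\,\1{\|\xi-\eta\|\le\rho}\,\1{|A\cap A'|\ge q}.
\]
Let $Y_{ij}$ $(i<j)$ be independent uniform variables on $(0,1)$, independent of the types. The graph $G=\mathbb K(n;\theta)$ links $i$ and $j$ when $Y_{ij}\le W(X_i,X_j)$.

Integrals over types are taken with respect to $\mu$, and $\int_B$ is the integral over the types located in $B\subseteq\cD$. Let $D(\xi)$ be the set of points of $\cD$ within distance $\rho$ of $\xi$, and put
\[
p(x)=\int W(x,y)\,dy=\gamma\beta|D(\xi)|,\qquad p=\gamma\beta\pi\rho^2,\qquad L=np .
\]
Then $c_0p\le p(x)\le p$ with $c_0=1/64$.

Fix $k\ge1$. A graph on more than $k$ nodes is $k$-connected if it stays connected after the removal of any set of fewer than $k$ nodes. A node is \emph{weak} if its degree is less than $k$. The mean number of weak nodes is
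\[
\Lambda=\Lambda(n;\theta)=n\int\bP{\Bin(n-1,p(x))<k}dx .
\]

\section{The main results}\label{sec:main}

\begin{theorem}\label{thm:main}
For each fixed $k\ge1$, on the square and on the torus,
\[
\lim_{n\to\infty}\ \sup_{\theta\ \mathrm{admissible}}\left|\bP{\mathbb K(n;\theta)\text{ is $k$-connected}}-e^{-\Lambda(n;\theta)}\right|=0 .
\]
The same holds for the probability that $\mathbb K(n;\theta)$ has no weak node.
\end{theorem}

The condition $q<K$ is needed. If $q=K<P$ are fixed, $\rho=2$ and $\gamma=1$, then $\Lambda\to0$. Yet only nodes with identical rings are linked, so the graph is disconnected whp.

The construction in Section \ref{sec:model} couples the graphs for all $\rho$ and $\gamma$.

\begin{theorem}\label{thm:hit}
Let one of $\rho$ and $\gamma$ vary over its whole range while the other parameters are held fixed. With probability $1-o(1)$, uniformly in those other parameters, every graph of the resulting family that has no weak node is $k$-connected.
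\end{theorem}

On the torus, or under full visibility, $p(x)$ does not depend on $x$ and equals the link probability $p_e$. On the torus $p_e=\gamma\beta\pi\rho^2$ for $\rho\le\frac12$.

\begin{corollary}\label{cor}
On the torus, or under full visibility, consider any admissible $\theta_n$ with
\[
p_e=\frac{\log n+(k-1)\log\log n+\alpha_n}{n},\qquad \alpha_n\to\alpha\in[-\infty,\infty].
\]
Then the probability that $\mathbb K(n;\theta_n)$ is $k$-connected tends to $\exp(-e^{-\alpha}/(k-1)!)$.
\end{corollary}

Indeed, $\Lambda\to e^{-\alpha}/(k-1)!$ by direct computation for finite $\alpha$, and by monotonicity otherwise. For $q=1$ we have $1-e^{-K^2/P}\le\beta\le K^2/P$, so the corollary contains the results of \cite{YM,R} on (\ref{eq:YM}).

On the square, $\Lambda$ accounts for the boundary. Suppose that $\rho=n^{-\zeta+o(1)}$ with $0<\zeta\le\frac12$, and that $p\sim\kappa\log n/n$. The interior, the sides and the corners contribute $n^{1-\kappa}$, $n^{1-\zeta-\kappa/2}$ and $n^{1-2\zeta-\kappa/4}$ to $\Lambda$, up to factors $n^{o(1)}$. The threshold is thus $\kappa=\max(2-2\zeta,4-8\zeta)$, in agreement with the transition found in \cite{ZYGdisk}.

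\section{A roadmap for the proofs}\label{sec:road}

A sequence of pairs $(n,\theta)$ with $n\to\infty$ is \emph{critical} if $\Lambda\to\lambda$ for some $0<\lambda<\infty$. Whenever $\Lambda$ stays away from $0$ and $\infty$, the bounds $cp\le p(x)\le p$ and (\ref{eq:bin}) give
\begin{equation}\label{eq:L}
(1-o(1))\log n\le L\le C\log n .
\end{equation}

The probability that a further node is linked to exactly one of two nodes of types $x$ and $y$ is
\[
\sigma(x,y)=p(x)+p(y)-2\int W(x,z)W(y,z)\,dz .
\]
The probability that it is linked to at least one of them is
\begin{equation}\label{eq:pair}
\tfrac12\big(p(x)+p(y)+\sigma(x,y)\big)\ \ge\ \min(p(x),p(y))+\tfrac12\sigma(x,y).
\end{equation}
Two nodes with small $\sigma$ are nearly as easy to cut off as one node. The first proposition shows that such pairs are rare.

\begin{proposition}\label{prop:twins}
There are absolute constants $\tau,C_1>0$ such that, if $L=\Theta(\log n)$, then uniformly in $x$ and $0\le\vartheta\le\tau$,
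\begin{equation}\label{eq:twins}
n\,\mu\{y:\sigma(x,y)\le\vartheta p\}\le C_1L\vartheta^2+o(1).
\end{equation}
\end{proposition}

We take $\tau\le\min(c_0/2,1/(4C_1))$, and call two nodes \emph{twins} if their types satisfy $\sigma\le\tau p$. Twins are within distance $2\rho$ of each other, since otherwise $\sigma\ge2c_0p$.

The definitions of $G$, $p(x)$, $\sigma$ and $\Lambda$ make sense for any symmetric kernel $W$ with values in $[0,1]$. The second proposition is needed in that generality.

\begin{proposition}\label{prop:poisson}
Consider kernels $W$ and numbers $p=L/n$ such that $cp\le p(x)\le p$, $\Lambda\to\lambda\in(0,\infty)$, and (\ref{eq:twins}) holds for some $\tau,C_1>0$.
\begin{itemize}
\item[(i)] The number of weak nodes converges in law to a Poisson variable with mean $\lambda$.
\item[(ii)] Let $W^+$ be a kernel with $\sup_x\int W^+(x,y)dy\le Cp$. Whp no two weak nodes of $G$ are linked in the graph defined by $W^+$.
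\end{itemize}
\end{proposition}

\begin{proposition}\label{prop:structure}
Along a critical sequence, whp the following holds for every set $S$ of fewer than $k$ nodes: all nodes outside $S$ that are not weak in $G$ lie in one component of $G-S$.
\end{proposition}

Most of the work goes into Proposition \ref{prop:structure}. Instead of summing over all possible components, we grow a small subset $F$ inside a component. A node is added only if it enlarges the neighborhood of $F$ appreciably. There are few such sets, and each is unlikely to get stuck. Hence every nontrivial component has a large neighborhood, and it remains to merge the large components.

\section{A reduction step}\label{sec:red}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
By compactness it suffices to take a sequence with $\Lambda\to\lambda\in[0,\infty]$ and show that both probabilities tend to $e^{-\lambda}$. A $k$-connected graph has no weak node. For $0<\lambda<\infty$, the claim therefore follows from the three propositions.

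If $\lambda=0$, fix $\varepsilon>0$ and lower $\gamma$ until $\Lambda=\varepsilon$. This is possible because $\Lambda$ is continuous in $\gamma$ and tends to $n$ as $\gamma\to0$. Only links are removed, so the original graph is $k$-connected with probability at least $e^{-\varepsilon}-o(1)$.

If $\lambda=\infty$, fix $M>0$ and replace $W$ by $W'=\varepsilon+(1-\varepsilon)W$, with $\varepsilon=\varepsilon_n$ chosen so that the new mean number of weak nodes is $M$. The degree function of $W'$ lies between $c_0p'/2$ and $p':=p+\varepsilon$. Hence $np'=\Theta(\log n)$ by (\ref{eq:L}), and
\[
\sigma'(x,y)=(1-\varepsilon)^2\sigma(x,y)+\varepsilon(1-\varepsilon)(2-p(x)-p(y))\ge\tfrac12(\sigma(x,y)+\varepsilon).
\]
If $\varepsilon\ge p$, then $\sigma'\ge p'/4$ and (\ref{eq:twins}) is trivial for $W'$. If $\varepsilon<p$, then $L=\Theta(\log n)$, and $\sigma'\le\vartheta p'$ implies $\sigma\le4\vartheta p$. So (\ref{eq:twins}) for $W'$, with other constants, follows from Proposition \ref{prop:twins}. Since $W'\ge W$, Proposition \ref{prop:poisson} shows that $G$ has no weak node with probability at most $e^{-M}+o(1)$.

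Letting $\varepsilon\to0$ in the first case and $M\to\infty$ in the second completes the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:hit}]
Take any sequence of values for the other parameters, and fix $M>1$. Let $s\le s_{\max}$ be the varying parameter. The function $\Lambda(s)$ is continuous and nonincreasing, and tends to $n$ as $s\to0$. If $\Lambda(s_{\max})\ge M$, then by Theorem \ref{thm:main} every graph of the family has a weak node, except with probability $e^{-M}+o(1)$.

Otherwise choose $s^-$ with $\Lambda(s^-)=M$. Choose $s^+$ with $\Lambda(s^+)=1/M$, or $s^+=s_{\max}$ if there is no such value. Denote the two graphs by $G^-$ and $G^+$; both satisfy (\ref{eq:L}). Except with probability $e^{-M}+1/M+o(1)$, the graph $G^-$ has a weak node, and either $s^+=s_{\max}$ or $G^+$ is $k$-connected. This deals with all $s\notin[s^-,s^+]$.

Apply Propositions \ref{prop:poisson}(ii) and \ref{prop:structure} to $G^-$. Let $G^-\subseteq G\subseteq G^+$ have no weak node, and let $|S|<k$. The nodes outside $S$ that are not weak in $G^-$ lie in one component of $G-S$. Every other node outside $S$ has a neighbor in $G-S$, and this neighbor is not weak in $G^-$. So $G-S$ is connected. Now let $M\to\infty$.
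\end{IEEEproof}

\section{Two facts on key rings}\label{sec:rings}

Put $d(A,A')=|A\setminus A'|$ and $t=K-q\ge1$, so that two rings are compatible when $d\le t$. Taking complements preserves the metric $d$. In this section we may therefore keep $t$ and assume that $K\le K':=P-K$. If $t\ge K$, then $\beta=1$ and nothing below requires proof. So let $1\le t<K\le K'$.

For independent uniform rings $A,A'$ set $V(s)=\bP{d(A,A')\le s}$. Thus $\beta=V(t)$, and the mean distance is $\bar s=KK'/P\le\min(K,P/4)$. There are $\binom Ks\binom{K'}s$ rings at distance $s$ from a given ring, and the successive ratios of these numbers decrease. Consequently $V$ is log-concave, and
\begin{equation}\label{eq:ratio}
V(s+1)\ge\frac{(K-s)(K'-s)}{(s+1)^2}V(s)\quad(s<K),\qquad V(1)=(1+KK')V(0).
\end{equation}

\begin{lemma}\label{lem:expand}
There is an absolute $c>0$ such that every $g:\mathcal P_K\to[0,1]$ with mean $\bar g$ satisfies
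\[
\bE{g(A)(1-g(A'))\1{d(A,A')\le t}}\ge\frac{c\,\beta\,\bar g(1-\bar g)}{\log(2+\bar g/\beta)} .
\]
\end{lemma}

\begin{IEEEproof}
Let $\psi(s)$ be the mean of $g(A)(1-g(A'))$ given $d(A,A')=s$, and let $\bar\psi$ be its mean given $d(A,A')\le t$. For $a_1,a_2,a_3\in[0,1]$ we have $a_1(1-a_3)\le a_1(1-a_2)+a_2(1-a_3)$. Applying a random permutation of the keys, we get $\psi(s)\le\psi(s')+\psi(s'')$ whenever three rings have mutual distances $s,s',s''$.

Such a triple exists if $s=s'+s''\le K$. It also exists if $s\le s'=s''=r\le\min(K,P/3)$. To see this, take $A,A'$ at distance $s$ and put $i=\min(s,K-r)$. Form a third ring from $i$ keys of $A\setminus A'$, $i$ keys of $A'\setminus A$, $K-r-i$ keys of $A\cap A'$, and $r-i$ keys outside $A\cup A'$. For such $r$, splitting $s$ into at most $j$ parts gives
\begin{equation}\label{eq:psi}
\psi(s)\le2j\,\psi(r),\qquad s\le\min(jr,K).
\end{equation}

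Let $t'=\min(t,\lfloor P/3\rfloor)\ge1$. Since $\bar s\le P/4$, Markov's inequality gives $V(t')\ge\beta/4$. Let $r_0$ be the least integer with $V(r_0)\ge V(t')/2$; by (\ref{eq:ratio}), $r_0\ge1$. The distances in $[r_0,t']$ have probability at least $\beta/8$. So some $r$ in this interval satisfies $\psi(r)\le8\bar\psi$, and $V(r)\ge\beta/8$.

Next, $V(4ir)\ge\min(1,2^iV(r))$ for all $i\ge1$. This is clear if $4ir\ge K$. Otherwise pair $i$ disjoint groups of $2r+1$ keys of $A$ with $i$ such groups outside $A$. Exchanging any subfamily of the pairs yields $2^i$ rings whose balls of radius $r$ are disjoint and lie within distance $4ir$ of $A$.

Take $i=\lceil\log_2(2+16\bar g/\beta)\rceil$, so that $V(4ir)\ge\min(1,2\bar g)$. By (\ref{eq:psi}),
\[
64i\,\bar\psi\ \ge\ \bE{g(A)(1-g(A'))\mid d(A,A')\le4ir}\ \ge\ \bar g-\frac{\bar g^2}{V(4ir)}\ \ge\ \frac{\bar g(1-\bar g)}2 .
\]
The expectation in the lemma equals $\beta\bar\psi$.
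\end{IEEEproof}

Let $\omega(A,A')$ be the probability that a uniform ring is compatible with both $A$ and $A'$. It depends only on $s=d(A,A')$, and we also write it as $\omega(s)$. Its mean is $\beta^2$.

The function $\omega(s)$ is nonincreasing. Indeed, for $s<K$, let $A''$ arise from $A'$ by exchanging a key of $A\cap A'$ for a key outside $A\cup A'$, so that $d(A,A'')=s+1$. Transposing these two keys maps the rings compatible with $A''$ but not $A'$ onto those compatible with $A'$ but not $A''$, and moves each of them closer to $A$. Hence $\omega(s+1)\le\omega(s)$, and therefore
\begin{equation}\label{eq:omega}
\omega(s)V(s)\le\beta^2 .
\end{equation}

\begin{lemma}\label{lem:rings}
Suppose that $\beta\to0$, and put $\ell=\log(1/\beta)$.
\begin{itemize}
\item[(i)] $\bP{\omega(A,A')\ge\frac34\beta}=o(\beta/\ell)$.
\item[(ii)] Let $f$ be fixed and let $U$ be a set of rings of probability at most $f\beta$. Let $I$ consist of the rings $A$ such that at most a fraction $1/200$ of the rings compatible with $A$ lie outside $U$. Then $\bP{I}=o(\beta)$, uniformly in $U$.
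\end{itemize}
\end{lemma}

\begin{IEEEproof}
We use two published facts. A hypergeometric variable is distributed as a sum of independent Bernoulli variables \cite{VM}. A sum $H$ of independent nonnegative variables, each with mean at most $1$, satisfies \cite{F}
\begin{equation}\label{eq:feige}
\bP{H<\bE{H}+\tfrac1{12}}\ge\tfrac1{13}.
\end{equation}
Let $s^*$ be the largest integer below $\bar s+\frac1{12}$. Then $s^*\le K$ and $V(s^*)\ge\frac1{13}$, so that $t<s^*$ and $\bar s-t>\frac{11}{12}$.

We claim that for small $\beta$ and integers $1\le s<s'$,
\begin{equation}\label{eq:grow}
V(s)\le2\beta\ \text{ and }\ s'-s\ge\frac{s(s^*-s)}{4K}\quad\Longrightarrow\quad V(s')\ge\frac{\ell^{4/3}}{16}V(s).
\end{equation}
If $s\le K\ell^{-2/3}$, this follows from (\ref{eq:ratio}). If $s'\ge s^*$, it follows from $V(s')\ge\frac1{13}$. In the remaining case, log-concavity gives
\[
\log\frac{V(s')}{V(s)}\ge\frac{s'-s}{s^*-s}\log\frac1{26\beta}\ge\frac{\ell-\log26}{4\ell^{2/3}},
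\]
which is more than enough.

(i) Let $s$ be the largest distance with $\omega(s)\ge\frac34\beta$. We must bound $V(s)$. The function $\beta-\omega$ satisfies the triangle inequality, being half the probability of a symmetric difference. Hence $\omega(\min(2s,K))\ge\beta/2$, and $V(2s)\le2\beta$ by (\ref{eq:omega}). If $s\ge1$, then (\ref{eq:grow}) with $s'=2s$ gives $V(s)\le32\beta\ell^{-4/3}$. If $s=0$, then $V(0)\le\beta/(KK')$. Here $\ell\le K\log P=o(KK')$, because $K'\ge P/2$ and $P\to\infty$.

(ii) Assume that $I$ is nonempty. Choose $A$ uniformly in $I$, and choose $A_1,A_2$ independently and uniformly among the rings compatible with $A$. Put $t_i=d(A,A_i)$. Let $t_0\ge1$ be the least integer with $V(t_0)\ge\beta/2$. With probability at least $\frac14$, both $t_i$ lie in $[t_0,t]$.

Given $t_1$ and $t_2$, we have $d(A_1,A_2)=t_1+t_2-H$. Here $H$ counts the keys deleted from $A$ in both rings, plus the keys added in both. It is a sum of two independent hypergeometric variables, with total mean $t_1t_2/\bar s$. The expression $t_1+t_2-t_1t_2/\bar s$ increases in $t_1,t_2\le\bar s$. So by (\ref{eq:feige}), with probability at least $\frac1{52}$,
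\[
d(A_1,A_2)-t_0>\frac{t_0(\bar s-t_0)}{\bar s}-\frac1{12}\ge\frac{t_0(\bar s-t_0)}{2\bar s}\ge\frac{t_0(s^*-t_0)}{4K}.
\]
We used $t_0(\bar s-t_0)/\bar s\ge\frac12\min(t_0,\bar s-t_0)\ge\frac{11}{24}$ and $s^*-t_0\le2(\bar s-t_0)$. On this event, (\ref{eq:grow}) and (\ref{eq:omega}) give $\omega(A_1,A_2)\le32\beta\ell^{-4/3}$.

With probability at least $\frac1{52}-\frac2{200}>\frac1{200}$, this bound holds and both $A_1$ and $A_2$ lie in $U$. Relative to the uniform law, the density of $(A_1,A_2)$ is at most $\omega(A_1,A_2)/(\beta^2\bP{I})$. Hence
\[
\frac1{200}\le(f\beta)^2\,\frac{32\beta\ell^{-4/3}}{\beta^2\,\bP{I}},
\]
which proves (ii).
\end{IEEEproof}

\section{A proof of Proposition \ref{prop:twins}}\label{sec:twins}

For $x=(\xi,A)$ and $y=(\eta,A')$ we have $\int W(x,z)W(y,z)dz=\gamma^2|D(\xi)\cap D(\eta)|\,\omega(A,A')$. Since $\gamma\omega\le\beta$, it follows that
\begin{equation}\label{eq:sigma}
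\sigma(x,y)\ge\gamma\beta\,|D(\xi)\triangle D(\eta)|,\qquad
\sigma(x,y)\ge2c_0p\Big(1-\frac{\gamma\,\omega(A,A')}{\beta}\Big).
\end{equation}
Let $\sigma(x,y)\le\vartheta p$ with $\vartheta\le\tau\le c_0/2$. The second bound forces $\gamma\omega(A,A')\ge\frac34\beta$.

Suppose first that $\rho>\frac1{10}$. If any such $y$ exists, then $\gamma\ge\frac34$, so $\beta=\Theta(L/n)$ and $\ell\sim\log n$. By Lemma \ref{lem:rings}(i), the possible rings $A'$ have probability $o(1/n)$, as required.

Now let $\rho\le\frac1{10}$. As $\omega$ has mean $\beta^2$, the possible rings $A'$ have probability at most $\frac43\gamma\beta$. Moreover,
\[
|D(\xi)\triangle D(\eta)|\ge c\rho\min(\|\xi-\eta\|,\rho).
\]
This is clear if $\|\xi-\eta\|>2\rho$. Otherwise, use a quarter-disk of radius $3\rho$ centered at $\xi$ that lies in $\cD$. The area of the symmetric difference inside it, divided by $\rho\|\xi-\eta\|$, is a positive continuous function of $(\eta-\xi)/\rho\ne0$ that stays away from zero near the origin.

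For small $\tau$, the first bound in (\ref{eq:sigma}) thus gives $\|\xi-\eta\|\le C\vartheta\rho$. The possible types $y$ have measure at most $C\vartheta^2\rho^2\gamma\beta\le C_1\vartheta^2p$. \hfill\IEEEQED

\section{A proof of Proposition \ref{prop:poisson}}\label{sec:poisson}

Put
\[
h(x)=\frac{(np(x))^{k-1}}{(k-1)!}e^{-np(x)},
\]
and note that $\sup h\le n^{-c}$. By (\ref{eq:twins}), for each fixed $i\ge1$ and uniformly in $x$,
\begin{equation}\label{eq:twinsum}
n^i\int e^{-n\sigma^*/4}\,\1{\sigma^*\le\tau p}\,dy_1\cdots dy_i\le\sum_{j\ge1}\Big(\frac{C_1j^2}L+o(1)\Big)^ie^{-(j-1)/4}=o(1),
\end{equation}
where $\sigma^*=\max_l\sigma(x,y_l)$.

Fix $r\ge1$ and types $x_1,\dots,x_r$ for the first $r$ nodes. Let $\Pi$ be the probability that each of them has fewer than $k$ links to the other $n-r$ nodes. For nonempty $I\subseteq\{1,\dots,r\}$, let $w_I$ be the probability that a further node is linked to exactly those of the $r$ nodes that belong to $I$. Since $np^2\to0$, the multinomial formula gives, uniformly,
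\begin{equation}\label{eq:multi}
\Pi=(1+o(1))\,e^{-n\sum_Iw_I}\sum_{(j_I)}\prod_I\frac{(nw_I)^{j_I}}{j_I!}.
\end{equation}
The sum is over the arrays with $\sum_{I\ni i}j_I<k$ for all $i$. The case $r=1$ shows that $n\int h\to\lambda$.

Call $x$ and $y$ \emph{close} if $\int W(x,z)W(y,z)dz\ge p/L^2$. The integral of the left side over $y$ is at most $p^2$, so the types close to $x$ have measure at most $pL^2$.

\emph{Tuples with no close pair.} Here $nw_I\le1/L$ for $|I|\ge2$, and $nw_{\{i\}}=np(x_i)-O(1/L)$. So $\Pi=(1+o(1))\prod_ih(x_i)$. If we restrict $n^r\int\prod_ih(x_i)$ to tuples containing a close pair, or insert a factor $W(x_i,x_j)$ or $W^+(x_i,x_j)$, the result is $O(L^3\sup h)=o(1)$. Hence the tuples with no close pair contribute $\lambda^r+o(1)$ to the $r$-th factorial moment of the number of weak nodes.

\emph{Tuples with a close pair.} Split the tuple into clusters, namely the components of the closeness relation. Keep each singleton. From each larger cluster keep only a pair $x,y$ that maximizes $\sigma=\sigma(x,y)$. We bound $\Pi$ by applying (\ref{eq:multi}) to the kept nodes.

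Sets $I$ that meet two clusters have $nw_I\le1/L$. Thus $\Pi$ is at most a constant times a product over the clusters. A singleton $x$ gives the factor $h(x)$. By (\ref{eq:pair}), a larger cluster gives the factor
\[
L^{k-1}(1+n\sigma)^{2k}e^{-n\min(p(x),p(y))-n\sigma/2}\le C(h(x)+h(y))e^{-n\sigma/4}.
\]
For a cluster of $i\ge2$ nodes, integrate this factor and multiply by $n^i$. The range $\sigma\le\tau p$ contributes $o(1)$ by (\ref{eq:twinsum}). The range $\sigma>\tau p$ contributes $O(L^{3(i-1)}e^{-\tau L/4})=o(1)$, since the cluster is connected by close pairs. Each singleton contributes $O(1)$. So $n^r\int\Pi=o(1)$ over the tuples with a close pair.

All factorial moments therefore converge to $\lambda^r$, which proves (i). The mean number of pairs in (ii) is at most $n^2\iint W^+\Pi$ with $r=2$, and the estimates above show that it is $o(1)$. \hfill\IEEEQED

\section{A basic union bound}\label{sec:union}

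From now on we work along a critical sequence and prove Proposition \ref{prop:structure}. We may pass to subsequences freely. The letter $S$ always denotes a set of fewer than $k$ nodes.

For a set $F$ of nodes and a region $B\subseteq\cD$, define
\[
g_F(y)=1-\prod_{i\in F}(1-W(X_i,y)),\qquad u_B(F)=\int_Bg_F,\qquad
\Delta_B(y|F)=\int_BW(y,z)(1-g_F(z))\,dz .
\]
Thus $g_F(y)$ is the probability that a further node of type $y$ is linked to $F$. Adding that node to $F$ increases $u_B$ by the \emph{gain} $\Delta_B(y|F)$. Note that $u_B(F)\le|F|p$.

We say that $F$ is \emph{$(B,\delta)$-blocked} if fewer than $k$ nodes outside $F$ are located in $B$, are linked to $F$, and have gain at least $\delta p$. Given the types and links within $F$, the number of such nodes is $\Bin(n-|F|,w)$, where
\begin{equation}\label{eq:w}
w=\int_Bg_F(y)\,\1{\Delta_B(y|F)\ge\delta p}\,dy .
\end{equation}
If $F$ lies in a component of $G-S$ and is not blocked, then one of these nodes is outside $S$, and so belongs to the same component.

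Call $F$ \emph{tied} if it is connected in the graph whose edges are the links and the pairs of twins. By (\ref{eq:twins}), a node is linked to, or is a twin of, a node of given type with probability at most $Cp$. Sum over the $f^{f-2}$ trees on $f$ nodes and integrate out the leaves one at a time. For any $\varphi\ge0$ this yields
\begin{equation}\label{eq:tree}
\mathbb E\sum_{F\text{ tied},\,|F|=f}\ \sum_{i\in F}\varphi(X_i)\le\binom nff^{f-1}(Cp)^{f-1}\int\varphi\le n(CL)^f\int\varphi .
\end{equation}

\section{The first steps of the growth}\label{sec:first}

\begin{lemma}\label{lem:seed}
Whp, for every $S$ and every non-isolated node $v$ of $G-S$, the component of $v$ contains another node that is not a twin of $v$.
\end{lemma}

\begin{IEEEproof}
Suppose that all other nodes of the component are twins of $v$. Let $x$ be the type of $v$. Among those other nodes choose $v'$, of type $y$, to maximize $\sigma=\sigma(x,y)$. Any third node that is linked to $v$ or $v'$, and whose type $z$ has $\sigma(x,z)>\sigma$, must lie in $S$.

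By (\ref{eq:pair}), (\ref{eq:twins}) and $C_1\tau\le\frac14$, a given third node has this property with probability at least $\min(p(x),p(y))+\sigma/4-o(1/n)$. By (\ref{eq:bin}), the mean number of such pairs $(v,v')$ is at most
\[
Cn^2\iint(h(x)+h(y))\,e^{-n\sigma(x,y)/4}\,\1{\sigma(x,y)\le\tau p}\,dx\,dy ,
\]
which is $o(1)$ by (\ref{eq:twinsum}).
\end{IEEEproof}

\begin{lemma}\label{lem:early}
Fix $u_0\ge1$. Along a subsequence there is a constant $\delta>0$ such that whp no tied set $F$ has all of the following properties: it contains two nodes that are not twins; $u_{\cD}(F)\le u_0p$; $|F|\le f_0:=3+u_0/\delta$; and it is $(\cD,\delta)$-blocked.
\end{lemma}

\begin{IEEEproof}
Let $F$ have the first three properties. By (\ref{eq:pair}), $u_{\cD}(F)\ge\min_{i\in F}p(X_i)+\tau p/2$. Call $F$ \emph{regular} if the types with gain below $\delta p$ contribute at most $\tau p/4$ to $\int g_F$. By (\ref{eq:bin}) and (\ref{eq:w}), a regular set is blocked with probability at most $Ce^{-\tau L/4}\sum_{i\in F}h(X_i)$. By (\ref{eq:tree}), whp no regular set is blocked.

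Take $\delta\le c_0/200$. Along a subsequence, one of three cases holds.

\emph{Case I: $\gamma\to0$.} Every gain is at least $(1-\gamma)^{f_0}c_0p\ge\delta p$, so $F$ is regular.

\emph{Case II: $\beta\to0$.} Apply Lemma \ref{lem:rings}(ii) to the set $U$ of rings compatible with some ring of $F$. A type whose ring is outside $I$ has gain at least $c_0p/200$. The other types contribute at most $f_0\gamma\pi\rho^2\bP{I}=o(p)$ to $\int g_F$. So $F$ is regular.

\emph{Case III: $\gamma\beta$ stays away from $0$.} Now $\rho^2=\Theta(L/n)$. Nodes at mutual distances above $2\rho$ each add at least $c_0p$ to $u_{\cD}(F)$. Hence the tied set $F$ has diameter at most $M\rho$, where $M$ depends only on $u_0$. On the torus we may regard $F$ as a planar set.

Say that a side of the square is \emph{near} if it is within $3\rho$ of $F$; on the torus no side is near. By symmetry we may assume that the near sides are none, or the bottom only, or the bottom and the left.

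Consider the bounding box of $F$, with sides parallel to the axes, and a small $\varepsilon>0$. Let $y$ be located within distance $\rho$ of $F$. Suppose that it lies at least $\varepsilon\rho$ beyond the right, left or top side of the box, and that the corresponding side of the square is not near. Then a part of its disk of area at least $c\varepsilon^2\rho^2$ lies in $\cD$ and is out of range of $F$. So $y$ has gain at least $\delta p$ once $\delta\le c\varepsilon^2$. The constants $\varepsilon_0$, $\varepsilon$ and $\delta$ are chosen below in this order.

\emph{(a) Two sides are near.} The upper right quarter-disk at the rightmost node of $F$ gives $w\ge p/5$ for small $\varepsilon$. By (\ref{eq:tree}), the mean number of tied sets of size at most $f_0$ in this position is $n\rho^2L^{O(1)}=n^{o(1)}$. Whp none is blocked.

\emph{(b) At most one side is near, and the box has width at most $\varepsilon_0\rho$.} The types with $g_F>0$ and gain below $\delta p$ are located in a rectangle of area $(\varepsilon_0+2\varepsilon)(M+2)\rho^2$. As $\rho^2\le Cp$, the set $F$ is regular if $\varepsilon_0$ is small and $\varepsilon\le\varepsilon_0$.

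\emph{(c) At most one side is near, and the box has width above $\varepsilon_0\rho$.} Consider three disjoint regions: the left half-disk at the leftmost node, the right half-disk at the rightmost node, and the part of the upper half-disk at the top node that lies directly above the box. The third has area at least $c\varepsilon_0\rho^2$. Discarding the points that lie less than $\varepsilon\rho$ beyond the box costs area $O(\varepsilon\rho^2)$. At each remaining location, the mean of $g_F$ over the rings is at least $\gamma\beta$.

So for $\varepsilon$ small there is a constant $c_1>0$ such that $w\ge(1+c_1)p$ if no side is near. If the bottom is near, we keep only the upper halves of the first two regions and get $w\ge(\frac12+c_1)p$. By (\ref{eq:tree}), the mean numbers of tied sets in these two positions are at most $n^{1+o(1)}$ and $n\rho L^{O(1)}=n^{1/2+o(1)}$. By (\ref{eq:bin}) and (\ref{eq:L}), whp none is blocked.
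\end{IEEEproof}

\section{Growth inside a block}\label{sec:block}

Divide $\cD$ into $N^2$ square \emph{cells} of area $a=N^{-2}$, where $N=\lceil3/\rho\rceil$. Then $\gamma\beta a=\Theta(p)$, so $a\ge cp$ and $N^2=O(n)$. Any two points in a $2\times2$ array of cells are within distance $\rho$.

Put $R=\lceil\log L\rceil$. A \emph{block} is an $R\times R$ array of cells, or all of $\cD$ if $N\le R$. For each node $v$, let $B_v$ be a block centered as nearly as possible at the cell of $v$. It contains all points of $\cD$ within distance $R\rho/15$ of $v$. If $v$ and $v'$ are at most $R/100$ cells apart in each coordinate, then $|B_v\cap B_{v'}|\ge0.9|B_v|$.

\begin{lemma}\label{lem:iso}
Let $B$ be a block, and let $g$ be a function of the type with values in $[0,1]$ and $u:=\int_Bg\le\frac34|B|$. Then
\[
\cE_B(g):=\int_B\!\int_Bg(y)W(y,z)(1-g(z))\,dy\,dz\ \ge\ c\,p\,\frac{\min(u,\sqrt{ua})}{\log(2+u/p)} .
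\]
\end{lemma}

\begin{IEEEproof}
Let $\bar g_Q$ be the mean of $g$ over the types located in the cell $Q$. Call $Q$ \emph{full} if $\bar g_Q\ge\frac78$. Within a cell, $W$ depends only on the rings. Apply Lemma \ref{lem:expand} to the average of $g$ over the locations in $Q$, and note that $\bar g_Q/\beta\le Cu/p$. For a cell that is not full, the pairs $(y,z)$ located in $Q$ thus contribute at least
\begin{equation}\label{eq:cell}
c\,p\,a\,\bar g_Q/\log(2+u/p).
\end{equation}
This proves the lemma if such cells carry at least half of $u$.

Otherwise there are $j\ge u/(2a)$ full cells, and they form at most $\frac67$ of the block. In a square grid, a set of $i$ cells forming at most half of the grid has at least $\sqrt i$ boundary edges \cite{BL}. So there are at least $\sqrt{j/6}$ adjacent pairs $Q,Q'$ in $B$ with $Q$ full and $Q'$ not full.

If $\bar g_{Q'}\ge\frac12$, we use (\ref{eq:cell}) for $Q'$; each cell is used at most four times. If $\bar g_{Q'}<\frac12$, the inequality $g(y)(1-g(z))\ge g(y)-g(z)$ shows that the pairs with $y$ in $Q$ and $z$ in $Q'$ contribute at least $\frac38\gamma\beta a^2\ge cpa$. Summing over the adjacent pairs gives the claim.
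\end{IEEEproof}

\begin{lemma}\label{lem:mid}
There is a constant $u_0\ge1$ such that whp, for every block $B$, no tied set $F$ with
\[
u_0p\le u:=u_B(F)\le\min\big(\tfrac34|B|,L^{12}p\big),\qquad|F|\le2L^{1/4}u/p
\]
is $(B,L^{-1/4})$-blocked.
\end{lemma}

\begin{IEEEproof}
Gains never exceed $p$. So with $w$ as in (\ref{eq:w}),
\[
\cE_B(g_F)=\int_Bg_F(y)\Delta_B(y|F)\,dy\le pw+L^{-1/4}pu .
\]
Since $u\le R^2a$, the bound of Lemma \ref{lem:iso} is at least $cpu/(R\log L)$, which dominates the last term. Therefore $w\ge c\min(u,\sqrt{ua})/\log(2+u/p)$. Using $a\ge cp$ and $u\le R^2a$ in turn, we get
\[
nw\ge\frac{cL\sqrt{u/p}}{\log(2+u/p)}\ge10\log n,\qquad nw\ge\frac{cL\,u/p}{R\log L}\ge\sqrt L\,|F|,
\]
provided $u_0$ is large. By (\ref{eq:bin}), $F$ is blocked with probability at most $Ce^{-nw/2}\le Cn^{-3}e^{-\sqrt L|F|/5}$. There are $O(n)$ blocks. By (\ref{eq:tree}), the mean number of exceptions is at most $Cn^{-1}\sum_{f\ge1}(CLe^{-\sqrt L/5})^f=o(1)$.
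\end{IEEEproof}

\begin{proposition}\label{prop:growth}
Along any critical sequence, whp, for every $S$ and every non-isolated node $v$ of $G-S$, the component of $v$ contains a tied set $F$, located in $B_v$, with
\[
u:=u_{B_v}(F)\ge\min\big(\tfrac34|B_v|,L^{12}p\big),\qquad|F|\le2L^{1/4}u/p .
\]
\end{proposition}

\begin{IEEEproof}
Take $u_0$ from Lemma \ref{lem:mid}, and then $\delta$ and $f_0$ from Lemma \ref{lem:early}. By Lemma \ref{lem:seed}, some path from $v$ in $G-S$ reaches another node that is not a twin of $v$. The first such node, its predecessor and $v$ form a tied set $F$ with at most three nodes.

As long as $u_{\cD}(F)\le u_0p$, add a node of the component that is linked to $F$ and has gain at least $\delta p$. The size of $F$ is then at most $f_0$, so Lemma \ref{lem:early} supplies such a node. We end with $u_{\cD}(F)>u_0p$ and $|F|\le f_0+1$. Since $R\to\infty$, all points within distance $\rho$ of $F$ lie in $B_v$, and $u_{B_v}(F)=u_{\cD}(F)$.

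Now add nodes of the component that are located in $B_v$, are linked to $F$, and raise $u=u_{B_v}(F)$ by at least $L^{-1/4}p$. Throughout, $|F|\le f_0+1+L^{1/4}u/p\le2L^{1/4}u/p$. By Lemma \ref{lem:mid} we can continue until $u$ reaches the required value.
\end{IEEEproof}

\section{A proof of Proposition \ref{prop:structure} when $a\le L^{11}p$}\label{sec:small}

Here all blocks have area $b=R^2a\le L^{12}p$, and $nb\ge cR^2L$. So Proposition \ref{prop:growth} provides sets with $u\ge\frac34b$ and at most $2nbL^{-3/4}$ nodes.

Consider two disjoint tied sets $F,F'$ of at most this size with $\int g_Fg_{F'}\ge0.3b$. By (\ref{eq:bin}), the probability that fewer than $k$ other nodes are linked to both is at most $Ce^{-nb/10}$. By (\ref{eq:tree}), the mean number of pairs of disjoint tied sets of this size is at most $n^2\exp(CnbL^{-3/4}\log L)$. Hence whp every such pair has at least $k$ common neighbors.

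Let $v,v'$ be non-isolated nodes of $G-S$ that are at most $R/100$ cells apart in each coordinate. If they were in different components, their sets $F,F'$ would be disjoint, and
\[
\int g_Fg_{F'}\ge\int_{B_v\cap B_{v'}}(g_F+g_{F'}-1)\ge2(0.75-0.1)b-b=0.3b .
\]
They would then have a common neighbor outside $S$, a contradiction. So $v$ and $v'$ are in the same component.

Finally, a square array with $\lfloor R/300\rfloor$ cells per side holds on average at least $cR^2L$ nodes. By Chernoff's bound, whp every such array holds at least $L$ nodes. By Markov's inequality, whp there are at most $L/2$ weak nodes. Thus every array holds a node outside $S$ that is not weak, and such a node is not isolated in $G-S$. A chain of overlapping arrays now joins any two such nodes. \hfill\IEEEQED

\section{A proof of Proposition \ref{prop:structure} when $a>L^{11}p$}\label{sec:large}

In this range the sets of Proposition \ref{prop:growth} need not fill their blocks. We merge the components with a small reserve of nodes, using the following bound.

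\begin{lemma}\label{lem:sprinkle}
Let $g,g'$ be functions of the type with values in $[0,1]$, and put $\cE=\iint g(y)W(y,z)g'(z)\,dy\,dz$. Take two groups of $m$ independent nodes, with $mp\le1$. Independently mark a node of type $y$ with probability $g(y)$ in the first group, and with probability $g'(y)$ in the second. The probability that no link joins marked nodes of different groups is at most $2e^{-m^2\cE/4}$.
\end{lemma}

\begin{IEEEproof}
Let $F_i$ be the set of marked nodes among the first $i$ of the first group, and put $\Phi_i=\int g_{F_i}g'$. The probability in question is $\bE{(1-\Phi_m)^m}\le\bE{e^{-m\Phi_m}}$.

The increment $\Phi_{i+1}-\Phi_i$ lies in $[0,p]$ and has conditional mean at least $\cE-p\Phi_i$. Recall that $e^{-s}\le1-s/2$ on $[0,1]$. While $\Phi_i<\cE/(2p)$, the conditional mean of $e^{-m(\Phi_{i+1}-\Phi_i)}$ is therefore at most $1-m\cE/4$. As $\Phi_i$ is nondecreasing,
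\[
\bE{e^{-m\Phi_m}}\le(1-m\cE/4)^m+e^{-m\cE/(2p)}\le2e^{-m^2\cE/4}.
\]
\end{IEEEproof}

Put $m=\lfloor n/L^2\rfloor$. Call the last $2m$ nodes \emph{late} and the others \emph{early}. Let $G_1$ be the graph on the early nodes, and let $Z$ be its set of weak nodes. Since $mp\to0$, the graphs $G_1$ also form a critical sequence. Write $g_1$ for the function $g_F$ of the set of early nodes, and put $H(y)=\sum_{i\text{ early}}W(X_i,y)$. Whp the following statements hold.
\begin{itemize}
\item[(E1)] For every $S$, each non-isolated node of $G_1-S$ has at least $L^{10}$ nodes of its component within distance $\sqrt L\rho$.
\item[(E2)] $|Z|\le L$, no late node is linked to $Z$, and every late node has at least $k$ early neighbors.
\item[(E3)] $\int(1-g_1)\le p$ and $\int H\,\1{H>L^2}\le p$.
\end{itemize}
Indeed, (E1) is Proposition \ref{prop:growth} for $G_1$, combined with $|F|\ge u/p$ and $a>L^{11}p$. The rest follows from Markov's inequality. For (E2), the three relevant means are $O(1)$, $O(mp)$ and $O(m/n)$. For (E3), the first integral has mean $O(1/n)=o(p)$. The second has mean at most $2e^{2L-L^2/2}$, because $\bE{e^{H(y)}}\le e^{2L}$.

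Suppose that these statements hold, and that two nodes that are not weak lie in different components of $G-S$. By (E2) we may take both to be early nodes outside $Z$. Among the non-isolated nodes of $G_1-S$, let $U$ consist of those in the same component of $G-S$ as the first node, and let $U'$ consist of the others. Both sets are nonempty unions of components of $G_1-S$. No path of $G-S$ joins them. They cover all early nodes outside $S\cup Z$, so $g=g_U$ and $g'=g_{U'}$ satisfy
\begin{equation}\label{eq:cover}
\int(1-g)(1-g')\le\int(1-g_1)+|S\cup Z|\,p\le2Lp .
\end{equation}

\emph{Choosing a window.} A \emph{window} is a $2\times2$ array of cells. Put
\[
b=\max_{Q\text{ window}}\ \min\Big(\int_Qg,\int_Qg'\Big).
\]
We claim that, after exchanging $U$ and $U'$ if necessary,
\begin{equation}\label{eq:minor}
\int_Qg\le16b\qquad\text{for every window }Q .
\end{equation}
This is trivial if $b\ge a/4$. Otherwise, in each window one of the two functions has integral below $a/4$. By (\ref{eq:cover}), $g+g'$ has integral above $a/2$ on every cell. So exactly one function has this property in each window, and it is the same one in windows that share a cell. It is thus the same in all windows, and (\ref{eq:minor}) follows.

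\emph{Counting the possibilities.} Where $H\le L^2$ we have
\[
g(y)\ge\tfrac12\min\Big(1,\sum_{i\in U}W(X_i,y)\Big)\ge\frac1{2L^2}\sum_{i\in U}W(X_i,y).
\]
Integrate this over the $(\sqrt L+2)\rho$-neighborhood of any window, which is covered by $O(L)$ windows. By (\ref{eq:minor}) and (E3), at most $CL^3b/p+C$ nodes of $U$ lie within distance $(\sqrt L+1)\rho$ of that window. Since $U$ is nonempty, (E1) now gives
\[
J:=\lfloor b/p\rfloor\ge cL^7 .
\]

Fix a window $Q$ that attains the maximum $b$. By (E1) again, at most $CJ/L^7$ of the components forming $U$ have a node within distance $\rho$ of $Q$. Let $U_Q$ and $U'_Q$ be the nodes of $U$ and $U'$ within distance $\rho$ of $Q$. Given the early nodes and their links, these two sets are determined by $S$, $Q$ and the list of those components. For a given $J$, the number of possibilities for $(S,Q,U_Q,U_Q')$ is therefore at most
\begin{equation}\label{eq:count}
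Cn^{k+1}(n+1)^{CJ/L^7}\le e^{CJ/L^6}.
\end{equation}

\emph{Bounding the probability.} On $Q$, the functions $g$ and $g'$ are determined by $U_Q$ and $U_Q'$. We show that
\begin{equation}\label{eq:cross}
\cE:=\int_Q\!\int_Qg(y)W(y,z)g'(z)\,dy\,dz\ge cp^2J/L .
\end{equation}
Within $Q$ the kernel depends only on the rings. Suppose that the mean of $g$ on $Q$ is at most $\frac34$. Use $g'\ge(1-g)-(1-g)(1-g')$, Lemma \ref{lem:expand}, the bound $\log(2+1/\beta)=O(L)$, and (\ref{eq:cover}). They give $\cE\ge cpb/L-2Lp^2$, which implies (\ref{eq:cross}) as $J\ge cL^7$. The same argument applies if the mean of $g'$ is at most $\frac34$. If both means exceed $\frac34$, then $g(y)g'(z)\ge g(y)+g'(z)-1$ gives $\cE\ge\frac12\gamma\beta|Q|^2\ge cpb$.

Now condition on the early nodes and their links, and fix one of the possibilities counted in (\ref{eq:count}) that satisfies (\ref{eq:cross}). Choose two disjoint groups of $m-k$ late nodes outside $S$. Mark a node of the first group if it is located in $Q$ and linked to $U_Q$. Mark a node of the second group if it is located in $Q$ and linked to $U'_Q$. A link between marked nodes of different groups would join $U$ to $U'$ in $G-S$. By Lemma \ref{lem:sprinkle}, the probability that there is no such link is at most
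\[
2\exp\big(-cm^2p^2J/L\big)\le2e^{-cJ/L^3}.
\]
Together with (\ref{eq:count}), this bounds the probability that the proposition fails by
\[
o(1)+\sum_{J\ge cL^7}2\,e^{CJ/L^6-cJ/L^3}=o(1).
\]
This completes the proof of Proposition \ref{prop:structure}, and hence of Theorems \ref{thm:main} and \ref{thm:hit}. \hfill\IEEEQED

\end{document}
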